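\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheoremstyle{statement}{5pt}{3pt}{\itshape}{0pt}{\scshape}{.}{5pt}{}
\swapnumbers
\theoremstyle{statement}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}

\newcommand{\La}{\Lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\GMod}{{\rm GMod}\,}
\newcommand{\gmod}{{\rm gmod}\,}
\newcommand{\id}{{\rm id}}
\newcommand{\ot}{\otimes}
\newcommand{\heading}[1]{\medskip\noindent{\sc #1}}

\begin{document}

\title{A short proof of the generalized Koszul dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be a Koszul algebra given by a locally finite quiver with relations. Bouhada, Huang, Lin and Liu proved that the Koszul functors induce a family of equivalences, indexed by two real parameters, between derived categories of graded modules over $\La$ and over its quadratic dual. We give a short proof of their theorem, starting from the definition of a Koszul algebra. One Koszul functor detects quasi-isomorphisms over any quadratic algebra, so only the counit of the Koszul adjunction needs to be examined. The same adjunction exhibits the Koszul complex as a direct summand of a linear resolution, and this gives the exactness needed for the counit.
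\end{abstract}

\maketitle

\section*{Introduction}

Koszul algebras were introduced by Priddy; see \cite{Pri}. Their derived duality goes back to the correspondence between symmetric and exterior algebras; see \cite{BGG}. It was established for Koszul rings by Beilinson, Ginzburg and Soergel; see \cite[(2.12.1)]{BGS}, and for positively graded Koszul categories by Mazorchuk, Ovsienko and Stroppel; see \cite[Theorem 30]{MOS}. There are also versions for filtered and differential graded algebras; see \cite{BCG,Flo,Pos}. For Koszul algebras given by locally finite quivers, Bouhada, Huang, Lin and Liu placed the classical duality in a family of equivalences indexed by real numbers $p\ge1$ and $q\ge0$; see \cite[(5.16)]{BHLL}, and \cite{BHL} for an earlier version over gradable quivers.

Our purpose is to give a short proof of this last theorem, for the same functors and in the same generality. The proofs in \cite{BGS} and \cite{BHLL} have two stages. The first builds Koszul complexes from intersections of relation spaces, proves them exact, and carries the Koszul property over to the dual and the opposite algebras. The second compares both composites of the Koszul functors with the identity, using spectral sequences in \cite{BGS} and double complexes in \cite{BHLL}. The argument closest to ours is that of Bellamy, Castellan and Goodbody for non-homogeneous Koszul algebras. It applies the standard fact that a conservative functor with a fully faithful adjoint is an equivalence; see \cite[Section 1.1]{BCG}. There, the first stage is quoted from \cite{BGS}, and conservativity is reduced to a spectral sequence argument.

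We use the same categorical fact, and shorten both stages. First, in the graded setting, conservativity does not require the Koszul property. It is a form of Nakayama's lemma, proved by looking at a single internal degree. As a result, we never compute one of the two composites, and we never study the cohomology of the right adjoint directly. Second, the adjunction itself takes care of the first stage, since it splits the Koszul complex off any linear resolution. Intersections of relation spaces, minimal resolutions, injective coresolutions and opposite algebras thus drop out, along with spectral sequences and the theory of double complexes. Apart from the construction of derived categories, we use only the long exact cohomology sequence and the comparison theorem for resolutions.

The remaining ingredients are known, and we include their proofs. The adjunction is due to Beilinson, Ginzburg and Soergel; see \cite[(2.12)]{BGS} and compare \cite[Section 2]{Flo}. The description of linear complexes as modules over the quadratic dual is due to Mart\'inez-Villa and Saor\'in; see \cite[(2.4)]{MvS} and \cite[Theorem 12]{MOS}. Filtering by the internal degree is a standard device; compare \cite[Appendix A]{Pos}. No result of these papers, or of \cite{BHLL}, is assumed.

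In Section 1, we set up the notation. In Section 2, we work over an arbitrary quadratic algebra. We define both Koszul functors by one formula, show that they are adjoint; see (\ref{adj}), and prove that the left adjoint detects quasi-isomorphisms; see (\ref{nak}). In Section 3, we bring in the Koszul property. We prove that the Koszul complexes are exact; see (\ref{exact}), and that the counit is a quasi-isomorphism; see (\ref{counit}). The generalized Koszul dualities follow; see (\ref{main}), and so do their bounded versions; see (\ref{bounded}).

\section{Preliminaries}

This section records our conventions, which are those of \cite{BHLL} in a lighter notation.

\heading{1) Quivers and algebras.} Let $k$ be a field, and put $D=\Hom_k(-,k)$. Let $Q$ be a {\it locally finite} quiver, so that each vertex meets only finitely many arrows. Paths are composed from right to left. We write $Q_n$ for the set of paths of length $n$, and $Q_n(x,y)$ for the set of those from $x$ to $y$. We consider algebras $\La=kQ/R$, where $R=\oplus_{n\ge2}R_n$ is an ideal with $R_n\subseteq kQ_n$, and we put $R_n(x,y)=R\cap kQ_n(x,y)$. The trivial path at $x$ is written $e_x$, and a path also stands for its class in $\La$. The algebra $\La$ is graded by path length, and the spaces $\La_re_x$ and $e_x\La_r$ are finite dimensional.

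Put $S=\La_0=\oplus_{x\in Q_0}ke_x$. All modules are {\it unitary}, that is, $M=\oplus_xe_xM$, and similarly on the right. Unadorned tensor products are taken over $S$, so that
$$U\ot M=\oplus_{x\in Q_0}\,Ue_x\ot_ke_xM.$$
A complex of $S$-modules is just a family of complexes of vector spaces. If it is acyclic, then it is contractible, and it stays acyclic when tensored with an $S$-module.

The {\it graded dual} of $\La$ is $\La^*=\oplus_{r\ge0}\La^*_{-r}$, where $\La^*_{-r}=\oplus_{x,y}D(e_x\La_re_y)$. Its elements are viewed as linear forms on $\La$. It is a graded bimodule with $(a\phi a')(c)=\phi(a'ca)$, and $e_y\La^*_{-r}e_x=D(e_x\La_re_y)$. We identify $\La^*_0$ with $S$, and put $I_x=\La^*e_x$.

\heading{2) Quadratic duals.} The algebra $\La$ is {\it quadratic} if $R_2$ generates $R$. Its {\it quadratic dual} is then $\La^!=kQ^{\rm o}/R^!$, where $Q^{\rm o}$ is the opposite quiver and $R^!$ is generated by the elements
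$${\textstyle\sum}_{\beta\alpha\in Q_2(x,z)}\lambda(\beta\alpha)\,\alpha^{\rm o}\beta^{\rm o},\qquad \lambda\in D(kQ_2(x,z)),\quad\lambda(R_2(x,z))=0.$$
For an arrow $\alpha:x\to y$, the class of $\alpha^{\rm o}$ is written $\alpha^!\in e_x\La^!_1e_y$. Taking orthogonal complements twice gives $(\La^!)^!=\La$. Thus, the roles of $\La$ and $\La^!$ can be exchanged in every construction below.

By definition, $e_x\La^!_2e_z$ is identified with $D(R_2(x,z))$, the element $\alpha^!\beta^!$ being the form that takes the coefficient of $\beta\alpha$. Let $\{\rho_l\}$ be a basis of $R_2(x,z)$, and let $\{b_l\}$ be the dual basis of $e_x\La^!_2e_z$. Then
\begin{equation}\label{rel}
{\textstyle\sum}_{\beta\alpha\in Q_2(x,z)}\,\alpha^!\beta^!\ot\beta\alpha={\textstyle\sum}_l\,b_l\ot\rho_l\quad\text{in }\ e_x\La^!_2e_z\ot_kkQ_2(x,z),
\end{equation}
because each side represents the inclusion $R_2(x,z)\to kQ_2(x,z)$.

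\heading{3) Complexes and derived categories.} Let $\GMod\La$ be the category of graded left $\La$-modules, and let $\gmod\La$ be the full subcategory of {\it piecewise finite dimensional} modules, those with every $e_xM_j$ finite dimensional. We abbreviate the category of complexes over $\GMod\La$ to $C(\La)$. A complex is a bigraded space $M=\oplus_{i,j}M^i_j$, with cohomological degree $i$ and internal degree $j$. Each $M_j=\oplus_iM^i_j$ is a complex of $S$-modules, and $M$ is acyclic if and only if every $M_j$ is. A module is regarded as a complex in cohomological degree $0$.

Let $C_-(\La)$ and $C_+(\La)$ be the full subcategories of complexes with $M_j=0$ for $j\gg0$ and for $j\ll0$, respectively. For real numbers $p\ge1$ and $q\ge0$, we define two further full subcategories by conditions on the set of pairs $(i,j)$ with $M^i_j\neq0$:
\begin{itemize}
\item $M\in C^{\downarrow}_{p,q}(\GMod\La)$ if, on this set, $i+pj$ is bounded above and $i-qj$ is bounded below;
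\item $M\in C^{\uparrow}_{p,q}(\GMod\La)$ if, on this set, $i+pj$ is bounded below and $i-qj$ is bounded above.
\end{itemize}
Since $(i+pj)-(i-qj)=(p+q)j$, the first lies in $C_-(\La)$ and the second in $C_+(\La)$. Their subcategories of complexes over $\gmod\La$ are written $C^{\downarrow}_{p,q}(\gmod\La)$ and $C^{\uparrow}_{p,q}(\gmod\La)$.

All of these are full additive subcategories closed under shifts and mapping cones. For any such subcategory $\mathscr A$, we denote by $\mathcal D(\mathscr A)$ the triangulated category obtained from its homotopy category by inverting the quasi-isomorphisms. In particular, $C^{\downarrow}_{p,q}$ and $C^{\uparrow}_{p,q}$ give rise to $D^{\downarrow}_{p,q}$ and $D^{\uparrow}_{p,q}$.

We shall use two textbook facts. By the long exact sequence, a complex having a finite filtration with acyclic factors is acyclic. By the comparison theorem, if $\pi:L\to Z$ is a resolution of a module and $P$ is a complex of projective modules in non-positive degrees, then every morphism of complexes $P\to Z$ factors through $\pi$; see \cite[(2.2.6), (2.2.7)]{Wei}.

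\heading{4) Koszul algebras.} A complex $L\in C(\La)$ is {\it linear} if each $L^j$ is a direct sum of modules $\La e_y$, shifted so as to be generated in degree $-j$. Multiplication then identifies $L^j$ with $\La\ot L^j_{-j}$. The algebra $\La$ is {\it Koszul} if each simple module $S_x=ke_x$, placed in degree $0$, has a linear resolution with finitely generated terms. The following classical fact ensures that $\La^!$ is then defined; compare \cite[(2.3.3)]{BGS}.

\begin{Lemma}
Let $\La=kQ/R$ be a Koszul algebra with $Q$ locally finite. Then $\La$ is quadratic.
\end{Lemma}

\begin{proof}
Let $L$ be a linear resolution of $S_x$. Exactness in internal degrees $0$ and $1$ identifies $L^{-1}\to L^0$ with the multiplication map $\La\ot kQ_1e_x\to\La e_x$. The kernel of this map is $Re_x/(R\cdot kQ_1e_x)$, and it is generated in degree $2$, being a quotient of $L^{-2}$. Hence $R_ne_x=kQ_{n-2}\cdot R_2e_x+R_{n-1}\cdot kQ_1e_x$ for all $n\ge3$ and all $x$. By induction, $R_2$ generates $R$.
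\end{proof}

\section{Koszul functors}

In this section, $\La=kQ/R$ is any quadratic algebra with $Q$ locally finite. We construct the Koszul functors and establish those of their properties that do not depend on $\La$ being Koszul.

Let $U$ be one of the graded bimodules $\La^!$ and $(\La^!)^*$. Given $M\in C(\La)$, we place the summand $U_r\ot M^i_j$ of the left $\La^!$-module $U\ot M$ in bidegree $(i+j,\,r-j)$, and set
\begin{equation}\label{diff}
d(u\ot m)=u\ot dm+(-1)^i\,{\textstyle\sum}_{\alpha\in Q_1}u\alpha^!\ot\alpha m,\qquad m\in M^i.
\end{equation}
The sum is finite since $Q$ is locally finite, and $d$ is $\La^!$-linear of bidegree $(1,0)$. We write
$$\cF(M)=\La^!\ot M\qquad\text{and}\qquad\cG(M)=(\La^!)^*\ot M,$$
and send a morphism $f$ to $\id\ot f$.

\begin{Lemma}\label{fun}
Let $\La$ be a quadratic algebra. Then $\cF$ and $\cG$ are functors from $C(\La)$ to $C(\La^!)$ which preserve shifts, mapping cones and homotopies.
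\end{Lemma}

\begin{proof}
The mixed terms of $d^2(u\ot m)$ cancel because of the sign $(-1)^i$. What remains is $\sum_{\beta\alpha\in Q_2}u\alpha^!\beta^!\ot\beta\alpha m$, which vanishes by (\ref{rel}). Replacing $M$ by $M[1]$ changes the sign of both terms in (\ref{diff}), so $U\ot M[1]=(U\ot M)[1]$. The same formula then identifies $U\ot{\rm Cone}(f)$ with ${\rm Cone}(\id\ot f)$. Finally, if $f=dh+hd$, then $\id\ot f=d(\id\ot h)+(\id\ot h)d$, since the two sums over $\alpha$ have opposite signs.
\end{proof}

\noindent{\sc Remark.} These are the right and left complex Koszul functors $\cF^C$ and $\cG^C$ of \cite[(5.3)]{BHLL}. Indeed, $Ue_x$ is the module called $P^!_x$ or $I^!_x$ there, and $u\mapsto u\alpha^!$ is the map $P[\bar\alpha^!]$ or $I[\bar\alpha^!]$. We use the same letters for the functors from $C(\La^!)$ to $C(\La)$ obtained by exchanging the two algebras.

\medskip

The parameters $p$ and $q$ enter the argument only through the next statement.

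\begin{Lemma}\label{supp}
Let $\La$ be a quadratic algebra, and let $p\ge1$ and $q\ge0$.
\begin{enumerate}[$(1)$]
\item The functor $\cF$ sends $C_-(\La)$ to $C_+(\La^!)$, and $\cG$ sends $C_+(\La)$ to $C_-(\La^!)$. These restrictions preserve complexes of piecewise finite dimensional modules.
\item The functor $\cF$ sends $C^{\downarrow}_{p,q}(\GMod\La)$ to $C^{\uparrow}_{q+1,p-1}(\GMod\La^!)$, and $\cG$ sends $C^{\uparrow}_{p,q}(\GMod\La)$ to $C^{\downarrow}_{q+1,p-1}(\GMod\La^!)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $e_y(U\ot M)^n_t=\oplus_j\,e_yU_{t+j}\ot M^{n-j}_j$, and each $e_yU_r$ is finite dimensional. For $\cF$ and $M\in C_-(\La)$, a non-zero summand has $-t\le j\le c$, where $c$ depends only on $M$. For $\cG$ and $M\in C_+(\La)$, it has $c\le j\le-t$. This proves (1). Next, the bidegree $(n,t)=(i+j,r-j)$ of $U_r\ot M^i_j$ satisfies
$$n+(q+1)t=(i-qj)+(q+1)r,\qquad n-(p-1)t=(i+pj)-(p-1)r.$$
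Since $r\ge0$ for $\cF$ and $r\le0$ for $\cG$, this proves (2).
\end{proof}

Read backwards, the computation of $d^2$ describes all linear complexes; compare \cite[(2.4)]{MvS}.

\begin{Lemma}\label{lin}
Let $\La$ be a quadratic algebra.
\begin{enumerate}[$(1)$]
\item Every linear complex $L\in C(\La^!)$ is isomorphic to $\cF(X)$ for some $X\in\GMod\La$ with $X_j=L^j_{-j}$.
\item If $X,Y\in\GMod\La$, then every morphism of complexes $\cF(Y)\to\cF(X)$ is of the form $\cF(g)$ for some $g:Y\to X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Put $X_j=L^j_{-j}$, so that $L^j=\La^!\ot X_j$. The differential maps $X_j$ into $\La^!_1\ot X_{j+1}$. It is therefore given by $m\mapsto\sum_\alpha\alpha^!\ot\alpha m$ for a unique graded action of $kQ$ on $X$. For $m\in e_xX_j$, the equation $d^2m=0$ and (\ref{rel}) give $\sum_lb_l\ot\rho_lm=0$ for each vertex $z$. As the $b_l$ are linearly independent, $R_2X=0$. So $X$ is a $\La$-module and $L=\cF(X)$.

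(2) Such a morphism maps the generating space $\cF(Y)^j_{-j}=Y_j$ into $\cF(X)^j_{-j}=X_j$, so it is $\id\ot g$ for a graded $S$-linear map $g$. That it commutes with $d$ means that $\sum_\alpha\alpha^!\ot\alpha g(m)=\sum_\alpha\alpha^!\ot g(\alpha m)$. Hence $g$ is $\La$-linear.
\end{proof}

From now on, we concentrate on the pair
$$\cF=\La^!\ot-:C_-(\La)\to C_+(\La^!),\qquad\cG=\La^*\ot-:C_+(\La^!)\to C_-(\La).$$

\begin{Prop}\label{adj}
Let $\La$ be a quadratic algebra. Then $\cF$ is left adjoint to $\cG$. For $N\in C_+(\La^!)$, the counit $\varepsilon_N:\cF\cG(N)\to N$ restricts to $\pm\,\id$ on each subspace $\La^!_0\ot\La^*_0\ot N_t=N_t$.
\end{Prop}

\begin{proof}
View $\phi\ot w$, with $\phi\in\La^*e_x$ and $w\in e_xN$, as the map $a\mapsto\phi(a)w$ from $\La$ to $N$. Since $\La_re_y$ is finite dimensional and $N_{-j-r}=0$ for $r\gg0$, this identifies
$$e_y\,\cG(N)^i_j={\textstyle\prod}_{r\ge0}\,\Hom_S(\La_re_y,\,N^{i+j+r}_{-j-r}).$$
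For $f$ in this space, we have $(af)(c)=f(ca)$, and (\ref{diff}) gives
$$(df)(e_y)=d(f(e_y))-(-1)^{i+j}\,{\textstyle\sum}_\alpha\alpha^!f(\alpha).$$

Let $M\in C_-(\La)$, and let $H$ be the space of $S$-linear maps $M\to N$ sending each $M^i_j$ into $N^{i+j}_{-j}$. The bigraded $\La^!$-linear maps $g:\cF(M)\to N$ correspond bijectively to the maps $u\in H$, by $g(b\ot m)=b\,u(m)$. The bigraded $\La$-linear maps $h:M\to\cG(N)$ correspond bijectively to the maps $v\in H$, by $h(m)(a)=v(am)$. The maps $dg-gd$ and $dh-hd$ are again module homomorphisms. So the first vanishes once it kills the generators $e_y\ot m$, and the second once its values vanish at the idempotents $e_y$. Consequently, $g$ and $h$ are morphisms of complexes if and only if, respectively,
\begin{align*}
du(m)-u(dm)&=(-1)^i\,{\textstyle\sum}_\alpha\alpha^!u(\alpha m),\\
dv(m)-v(dm)&=(-1)^{i+j}\,{\textstyle\sum}_\alpha\alpha^!v(\alpha m),
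\end{align*}
for all $m\in M^i_j$. Put $\sigma_j=(-1)^{j(j-1)/2}$, so that $\sigma_{j+1}=(-1)^j\sigma_j$. The substitution $u=\sigma_jv$ on $M_j$ turns one condition into the other, and is natural in $M$ and $N$. This is the adjunction. Taking $h=\id$, we find that $\varepsilon_N(e_y\ot f)=\sigma_jf(e_y)$ for $f\in e_y\cG(N)_j$, which gives the last assertion.
\end{proof}

The last result of this section is a form of Nakayama's lemma.

\begin{Prop}\label{nak}
Let $\La$ be a quadratic algebra. A morphism $f$ in $C_-(\La)$ is a quasi-isomorphism if and only if $\cF(f)$ is a quasi-isomorphism.
\end{Prop}

\begin{proof}
Passing to cones, we must show that $M\in C_-(\La)$ is acyclic if and only if $\cF(M)$ is. For each $t$, we have a finite decomposition
$$\cF(M)_t=\oplus_{j\ge-t}\,\La^!_{t+j}\ot M_j.$$
The first term of (\ref{diff}) preserves $j$, and the second raises it. So the partial sums over $j\ge c$ form a finite filtration by subcomplexes. Up to shift, its factors are the complexes $\La^!_{t+j}\ot M_j$ with differential $\id\ot d$. If $M$ is acyclic, then so is every factor, and so is $\cF(M)$.

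If $M$ is not acyclic, let $c$ be the largest integer such that $M_c$ is not acyclic, and take $t=-c$. The partial sum over $j>c$ is then an acyclic subcomplex of $\cF(M)_t$, and the quotient is a shift of $\La^!_0\ot M_c=M_c$. Hence $\cF(M)_t$ is not acyclic.
\end{proof}

\section{Generalized Koszul dualities}

We now turn to Koszul algebras and prove the duality theorem. As before, $\La=kQ/R$ is quadratic with $Q$ locally finite.

Consider the {\it Koszul complex} $\cK^!=\cF(\La^*)=\La^!\ot\La^*$. Its summand $\La^!_r\ot\La^*_{-s}$ has bidegree $(-s,r+s)$, and its differential is
$$\partial(b\ot\phi)={\textstyle\sum}_\alpha\,b\alpha^!\ot\alpha\phi.$$
Thus, $\cK^!_t$ is a complex of $S$-bimodules, which is zero for $t<0$ and equals $S$ for $t=0$. Let $S^!_x$ be the simple $\La^!$-module at $x$. Then $\cG(S^!_x)=I_x$, and $\cK^!e_x=\cF(I_x)$ is a linear complex in non-positive degrees with finitely generated terms. Exchanging the algebras gives the Koszul complex $\cK=\La\ot(\La^!)^*$.

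The next statement is classical; compare \cite[(2.6.1), (2.9.1)]{BGS}. We deduce it from the adjunction.

\begin{Prop}\label{exact}
Let $\La$ be a quadratic algebra such that $\La$ or $\La^!$ is Koszul. Then $\cK_t$ and $\cK^!_t$ are acyclic for all $t>0$, and both algebras are Koszul.
\end{Prop}

\begin{proof}
By symmetry, we may suppose that $\La^!$ is Koszul. By Lemma \ref{lin}(1), a linear resolution of $S^!_x$ has the form $\pi:\cF(X)\to S^!_x$, where $X$ is a graded $\La$-module in non-positive degrees. Let $\varepsilon:\cF(I_x)\to S^!_x$ be the counit. By adjunction, $\pi=\varepsilon\circ\cF(h)$ for some $h:X\to I_x$. By the comparison theorem and Lemma \ref{lin}(2), $\varepsilon=\pi\circ\cF(g)$ for some $g:I_x\to X$. Hence $\varepsilon\circ\cF(hg)=\varepsilon$, and the adjunction gives $hg=\id$. So $\cK^!e_x=\cF(I_x)$ is a direct summand of the resolution $\cF(X)$, and is therefore acyclic in every positive internal degree.

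To pass to $\cK$, consider the finite dimensional complexes
\begin{align*}
e_y\cK^!_te_x&=\oplus_{r+s=t;\,z\in Q_0}\;e_y\La^!_re_z\ot_kD(e_x\La_se_z),\\
e_x\cK_te_y&=\oplus_{r+s=t;\,z\in Q_0}\;e_x\La_se_z\ot_kD(e_y\La^!_re_z).
\end{align*}
The formula $\langle b\ot\phi,\,a\ot\psi\rangle=\phi(a)\psi(b)$ is a perfect pairing between their terms of degrees $-s$ and $s-t$, and
$$\langle\partial(b\ot\phi),\,a\ot\psi\rangle={\textstyle\sum}_\alpha\,\phi(a\alpha)\,\psi(b\alpha^!)=\langle b\ot\phi,\,\partial(a\ot\psi)\rangle.$$
Thus the two complexes are dual up to shift, and $\cK_t$ is acyclic for $t>0$. It follows that $\cK e_x$ is a linear resolution of $S_x$, so that $\La$ is Koszul.
\end{proof}

The following is the only composite of Koszul functors that we need to compute.

\begin{Prop}\label{counit}
Let $\La$ be a Koszul algebra. Then $\varepsilon_N:\cF\cG(N)\to N$ is a quasi-isomorphism for every $N\in C_+(\La^!)$.
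\end{Prop}

\begin{proof}
For each $t$, we have a finite decomposition
$$\cF\cG(N)_t=\oplus_{j\le t}\,\cK^!_{t-j}\ot N_j.$$
For $w\in N^i_j$, two applications of (\ref{diff}) give
$$d(b\ot\phi\ot w)=b\ot\phi\ot dw+(-1)^{i+j}\partial(b\ot\phi)\ot w+(-1)^i\,{\textstyle\sum}_\alpha\,b\ot\phi\alpha\ot\alpha^!w.$$
The first two terms preserve $j$, and the third raises it. So the partial sums over $j\ge c$ again form a finite filtration by subcomplexes. Its factors are the $\cK^!_{t-j}\ot N_j$, with differential given by the first two terms.

If $j<t$, then $\cK^!_{t-j}$ has a right $S$-linear contraction $\theta$ by Proposition \ref{exact}, and $\kappa\ot w\mapsto(-1)^{i+j}\theta(\kappa)\ot w$ contracts the corresponding factor. Therefore, the inclusion of the subcomplex $\cK^!_0\ot N_t=N_t$ into $\cF\cG(N)_t$ is a quasi-isomorphism. Its composite with $\varepsilon_N$ is $\pm\,\id$ by Proposition \ref{adj}, whence the result.
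\end{proof}

What remains is formal, and it applies to any pair of subcategories exchanged by the Koszul functors.

\begin{Prop}\label{equiv}
Let $\La$ be a Koszul algebra. Let $\mathscr A\subseteq C_-(\La)$ and $\mathscr B\subseteq C_+(\La^!)$ be full additive subcategories, closed under shifts and mapping cones, such that $\cF(\mathscr A)\subseteq\mathscr B$ and $\cG(\mathscr B)\subseteq\mathscr A$. Then $\cF$ and $\cG$ induce mutually quasi-inverse triangle equivalences between $\mathcal D(\mathscr A)$ and $\mathcal D(\mathscr B)$.
\end{Prop}

\begin{proof}
By Proposition \ref{nak}, $\cF$ preserves and reflects quasi-isomorphisms. Let $f:N\to N'$ be a quasi-isomorphism in $\mathscr B$. Since $\varepsilon_{N'}\circ\cF\cG(f)=f\circ\varepsilon_N$, Proposition \ref{counit} shows that $\cF\cG(f)$ is a quasi-isomorphism. Hence so is $\cG(f)$. By Lemma \ref{fun}, both functors now induce triangle functors between $\mathcal D(\mathscr A)$ and $\mathcal D(\mathscr B)$.

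For $M\in\mathscr A$, the unit $\eta_M:M\to\cG\cF(M)$ satisfies $\varepsilon_{\cF(M)}\circ\cF(\eta_M)=\id$. So $\cF(\eta_M)$ is a quasi-isomorphism, and hence so is $\eta_M$. Thus $\eta$ and $\varepsilon$ induce natural isomorphisms $\id\cong\cG\cF$ on $\mathcal D(\mathscr A)$ and $\cF\cG\cong\id$ on $\mathcal D(\mathscr B)$.
\end{proof}

We can now derive the theorem of Bouhada, Huang, Lin and Liu; see \cite[(5.16)]{BHLL}.

\begin{Theo}\label{main}
Let $\La=kQ/R$ be a Koszul algebra with $Q$ locally finite, and let $p\ge1$ and $q\ge0$ be real numbers.
\begin{enumerate}[$(1)$]
\item The Koszul functors induce mutually quasi-inverse triangle equivalences
$$\cF:D^{\downarrow}_{p,q}(\GMod\La)\rightleftarrows D^{\uparrow}_{q+1,p-1}(\GMod\La^!):\cG.$$
\item The Koszul functors induce mutually quasi-inverse triangle equivalences
$$\cG:D^{\uparrow}_{p,q}(\GMod\La)\rightleftarrows D^{\downarrow}_{q+1,p-1}(\GMod\La^!):\cF.$$
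\item Both statements hold with $\gmod$ in place of $\GMod$ throughout.
\end{enumerate}
\end{Theo}

\begin{proof}
The map $(p,q)\mapsto(q+1,p-1)$ is an involution of the set of parameters. So Lemma \ref{supp}, applied to $\La$ and to $\La^!$, shows that Proposition \ref{equiv} applies to
$$\mathscr A=C^{\downarrow}_{p,q}(\GMod\La)\quad\text{and}\quad\mathscr B=C^{\uparrow}_{q+1,p-1}(\GMod\La^!),$$
and also to their subcategories of complexes of piecewise finite dimensional modules. This proves (1) and its version in (3). By Proposition \ref{exact}, $\La^!$ is Koszul. Applying what we have just proved to $\La^!$ and the parameters $(q+1,p-1)$ gives (2) and its version in (3).
\end{proof}

\noindent{\sc Remark.} The case $(p,q)=(1,0)$ is the classical duality; compare \cite[(2.12.1)]{BGS} and \cite[Theorem 30]{MOS}. Proposition \ref{equiv} also applies to the whole of $C_-(\La)$ and $C_+(\La^!)$, with no restriction on cohomological degrees; compare \cite[Appendix A]{Pos}.

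\medskip

Finally, the bounded dualities of \cite[(5.17)]{BHLL} are another instance of Proposition \ref{equiv}. Let ${\rm GMod}^b\La$ be the category of graded modules with only finitely many non-zero pieces $e_xM_j$, and let ${\rm gmod}^b\La$ be that of finite dimensional graded modules.

\begin{Cor}\label{bounded}
Let $\La$ be a Koszul algebra such that $e_x\La$ and $\La^!e_x$ are finite dimensional for all $x\in Q_0$. Then $\cF$ and $\cG$ induce mutually quasi-inverse triangle equivalences
$$D^b({\rm GMod}^b\La)\rightleftarrows D^b({\rm GMod}^b\La^!)\quad\text{and}\quad D^b({\rm gmod}^b\La)\rightleftarrows D^b({\rm gmod}^b\La^!).$$
The same holds with the roles of $\La$ and $\La^!$ exchanged.
\end{Cor}

\begin{proof}
A bounded complex over ${\rm GMod}^b\La$ or ${\rm GMod}^b\La^!$ has only finitely many non-zero pieces. The functors $\cF$ and $\cG$ tensor each piece with a finite dimensional space $\La^!e_x$ or $\La^*e_x=D(e_x\La)$, respectively. So Proposition \ref{equiv} applies to both pairs of categories of bounded complexes. The last assertion holds since $\La^!$ is Koszul.
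\end{proof}

\end{document}
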